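\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Arm}{\mathcal{A}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the CLT for winding angles of the arms\\
in critical planar percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Condition critical site percolation on the triangular lattice to have $k$
alternating arms from a fixed box to distance $n$. Yao (Electron.\ J.\ Probab.\
18, no.\ 85, 2013) showed that the winding angle of the arms has variance of
order $\log n$ and is asymptotically normal. We give a short proof, for all even
$k$ at once, from classical estimates on the unconditioned model. It needs no
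strong separation lemma, coupling or martingale. The main step is a covariance
bound obtained by exchanging pieces of two independent samples.
\end{abstract}

\noindent\textbf{Keywords:} critical percolation; arm events; winding angle;
central limit theorem; mixing.\\
\textbf{MSC:} 60K35; 82B43.

\section{Introduction}

In critical site percolation on the triangular lattice, the sites are colored
black or white by independent fair coin tosses. Much of the geometry of this
model is described by arm events, which ask for several disjoint paths of given
colors across an annulus; see \cite{Nolin,Werner}.

When arms of both colors are present, they must all turn around the annulus by
nearly the same angle. Beffara and Nolin \cite{BN} used this angle to compare
monochromatic and polychromatic arm exponents, and predicted that it has Gaussian
fluctuations, as the winding of radial SLE does \cite{Schramm}. Yao \cite{Yao}
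proved the prediction for alternating arms. This note gives a simpler proof of
his theorem.

We use the coordinates of \cite{Yao}. The sites are the points of
$\mathbb{Z}^2$, two sites are adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$
or $\pm(1,-1)$, and $P$ is the law of the coloring. For integers $0<a<b$ let
\[
B(a):=\{z\in\mathbb{R}^2:\|z\|_\infty\le a\},\qquad
A(a,b):=\{z\in\mathbb{R}^2:a\le\|z\|_\infty\le b\}.
\]
The closed annulus $A(a,b)$ is a union of lattice triangles, and
$\partial B(a)$ carries $8a$ sites. An \textbf{arm} of $A(a,b)$ is a
monochromatic lattice path in $A(a,b)$ from $\partial B(a)$ to $\partial B(b)$.
The \textbf{winding angle} $\theta(\gamma)$ of a curve $\gamma$ avoiding the
origin is the increment of a continuous branch of the argument along $\gamma$.

Fix an even $k\ge2$, and let $l$ be the least integer with $8l\ge k$. Let
$\Arm(a,b)$ be the event that $A(a,b)$ has $k$ disjoint arms whose colors
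alternate in cyclic order, and put $P_n:=P(\,\cdot\mid\Arm(l,n))$. On
$\Arm(l,n)$, select an arm of $A(l,n)$ by any deterministic rule and call its
winding angle $\theta_n$. Let $a_n^2$ be the variance of $\theta_n$ under $P_n$.

\begin{theorem}[Yao \cite{Yao}]\label{main}
There are constants $c,C>0$ and $n_0$, depending only on $k$, such that
\[
c\sqrt{\log n}\le a_n\le C\sqrt{\log n}\qquad\text{for }n\ge n_0 .
\]
Moreover, under $P_n$, we have $\theta_n/a_n\to_d N(0,1)$ as $n\to\infty$.
\end{theorem}

\begin{remark}
In \cite{Yao} the first assertion is written $a_n\asymp\sqrt{\log n}$, $n>l$.
For the finitely many $n<n_0$ this only says that $\theta_n$ is not constant,
which depends on the selection rule. For example, if $k=8$ and $n=2$, one of the
arms from $(1,0)$, $(1,-1)$, $(0,-1)$ must begin with a radial edge, so some rule
gives $\theta_2\equiv0$. The estimate therefore has to be read for large $n$.
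\end{remark}

\begin{remark}
The proof in \cite{Yao} adapts the martingale method of Kesten and Zhang
\cite{KZ}. It controls the martingale differences with the coupling of Garban,
Pete and Schramm \cite{GPS}, which rests on the strong separation lemma
\cite{DS,GPS}. These tools have since been extended: see \cite{DGLZ} for
couplings and \cite{GMM} for a very general separation argument. For $k=2$, Yao
\cite{Yao2} combined the coupling and the variance estimate of \cite{Yao} with
SLE to obtain $a_n^2\sim\frac32\log n$, a case of a conjecture of Wieland and
Wilson \cite{WW}. We use none of these results, and we do not identify the
constant in the variance.
\end{remark}

\emph{Idea of the proof.}
At most scales there are two nearby rings, each crossed by exactly $k$
interfaces with well-spaced endpoints. Cutting between these rings splits the
configuration into pieces, which we call beads. Under $P_n$ only consecutive
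beads interact, through a weight that lies between a constant $\delta>0$ and $1$.
Now take two independent samples, cut them at their common good scales, and
forget which bead came from which sample. The forgotten labels form a
one-dimensional Ising chain with bounded couplings. Its correlations decay
exponentially, and this bounds covariances under $P_n$. The same decomposition
gives the lower bound on the variance, because an extra twist can be inserted
independently at each cut. The CLT then follows by Bernstein's blocking method
\cite{Bernstein}.

The ingredients have a history. Decoupling an arm event at good annuli goes back
to Kesten \cite{KestenIIC}; see also \cite{DS}, and \cite{BS}, where
quasi-multiplicativity is combined with uniqueness of a crossing cluster. The
spacing and gluing arguments in Section~\ref{prelim} are versions of those in
\cite{Kesten} and \cite[Appendix A]{SS}, and the faces that appear there come
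from \cite{GPS}. Bounding windings by counting disjoint crossings follows
\cite{AB,BN}. Exchanging parts of two independent samples is a familiar device
for spin systems \cite{Ginibre,vdB}. The simplification comes from using this
device in place of the coupling. We never have to separate the arms
conditionally on an arbitrary past: the upper bound of Lemma~\ref{dom} is enough
to produce good scales.

Below, $c$ and $C$ are positive constants that depend only on $k$ and need not be
the same at each occurrence.

\section{Preliminary results}\label{prelim}

Write $Z(a,b):=P(\Arm(a,b))$ and $Z(a,a):=1$. The following classical facts about
$P$ are the only percolation results that we quote; see \cite{Nolin,Werner}.
\begin{enumerate}
\item \textbf{RSW estimates.} There are $\alpha,\beta>0$ such that
\begin{align}
P(A(a,b)\text{ has a black arm})&\le(a/b)^\alpha &&(b\ge2a),\label{one}\\
Z(a,b)&\ge c\,(a/b)^\beta &&(b>a\ge l).\label{lower}
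\end{align}
For each $\varepsilon>0$ and all large $b$, a tube of width at least
$\varepsilon b$ and length at most $b/\varepsilon$ is crossed lengthwise by a path
of a given color with probability at least $c(\varepsilon)>0$.
\item \textbf{BK--Reimer inequality} \cite{Reimer}. If $E$ and $F$ depend on
finitely many sites, they occur disjointly with probability at most $P(E)P(F)$.
\item \textbf{Quasi-multiplicativity}, including extendability
(\cite{Kesten}, \cite[Section 4]{Nolin}). There is $C_0\ge1$ such that
\begin{equation}\label{qm}
Z(a,b)\,Z(b+1,d)\le C_0\,Z(a,d)\qquad(l\le a\le b<d).
\end{equation}
\item \textbf{Three arms in a half-plane} (\cite[Section 4 and Theorem
24]{Nolin}, \cite{Werner}). The half of $A(a,b)$ on one side of a coordinate axis
is crossed by three disjoint arms of alternating colors with probability at most
$C(a/b)^2$.
\end{enumerate}

We work with interfaces. In each lattice triangle containing both colors, join
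the midpoints of the two bichromatic edges by a segment. The segments in
$A(a,b)$ form disjoint loops and arcs, the \textbf{interfaces} of $A(a,b)$. An arc
meets the boundary of the annulus exactly at its endpoints. It is a
\textbf{crossing} if it joins the two boundary components, and we then orient it
outward. Each interface has black sites along one side and white sites along the
other. The crossings therefore cut the annulus into sectors containing arms of
alternating colors. Conversely, there is a crossing between any two consecutive
arms of opposite colors. So the number of crossings is even, and
\[
\Arm(a,b)=\{A(a,b)\text{ has at least $k$ crossings}\}.
\]

\begin{lemma}\label{cut}
Let $a<b<b'<d$, and suppose that $A(b,b')$ has exactly $k$ crossings. Then
$\Arm(a,d)$ holds if and only if $\Arm(a,b')$ and $\Arm(b,d)$ both hold. In that
case $A(a,d)$ has exactly $k$ crossings, and each of them crosses $A(b,b')$ only
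once.
\end{lemma}

\begin{proof}
Each crossing of a larger annulus contains a crossing of $A(b,b')$, and different
ones contain different ones. This gives the last assertion. It also shows that on
$\Arm(a,b')\cap\Arm(b,d)$ each crossing of $A(b,b')$ is the final part of a
crossing of $A(a,b')$ and the initial part of a crossing of $A(b,d)$. Joining
these gives $k$ crossings of $A(a,d)$. The converse is clear.
\end{proof}

\begin{lemma}\label{dom}
Let $A(a_i,b_i)$, $1\le i\le m$, be disjoint annuli in $A(l,n)$, and let $E_i$ be
an event determined by the sites of $A(a_i,b_i)$. Then
\[
P_n\Big(\bigcap_{i=1}^mE_i\Big)\le\prod_{i=1}^m\frac{C_0^2\,P(E_i)}{Z(a_i,b_i)} .
\]
\end{lemma}

\begin{proof}
The other sites of $A(l,n)$ form at most $m+1$ annuli. Let $Z'$ be the product of
the values of $Z$ on them. By independence,
$P(\Arm(l,n)\cap\bigcap_iE_i)\le Z'\prod_iP(E_i)$. Applying \eqref{qm} at most
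$2m$ times gives $Z'\prod_iZ(a_i,b_i)\le C_0^{2m}Z(l,n)$.
\end{proof}

Let $M\ge2$ be an integer, $\eta\in(0,1)$, and $r_1>2l$ an even integer, all to be
chosen below. Put $r_j:=(4M^2)^{j-1}r_1$ for $j\ge1$. For $n>r_1$ let $N$ be the
largest $j$ with $r_j<n$. For $1\le j<N$, \textbf{block} $j$ is the annulus
\[
A(r_j,2M^2r_j)=
\underbrace{A(r_j,Mr_j)}_{\text{inner ring}}\cup
\underbrace{A(Mr_j,2Mr_j)}_{\text{gap}}\cup
\underbrace{A(2Mr_j,2M^2r_j)}_{\text{outer ring}} .
\]
Different blocks are disjoint. The \textbf{tips} of a ring are the endpoints of
its crossings on the boundary of the gap. A ring is \textbf{good} if it has
exactly $k$ crossings and the arguments of any two tips differ by at least $\eta$
modulo $2\pi$. A block is good if both its rings are good, and bad otherwise.

\begin{lemma}\label{good}
One can choose $M$ and $\eta$ so that, for all large enough $r_1$, all $n$ and all
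$S\subset\{1,\dots,N-1\}$,
\[
P_n(\text{block $j$ is bad for every }j\in S)\le4^{-|S|}.
\]
\end{lemma}

\begin{proof}
Consider a ring $R$, write $Z(R)$ for its arm probability, and let
$\partial B(b)$ be the boundary carrying its tips. If $R$ has more than $k$
crossings, it has $k$ alternating arms and a further disjoint black arm. By
Reimer's inequality and \eqref{one}, this has probability at most
$M^{-\alpha}Z(R)$.

Next we bound the probability that two tips are within angle $\eta$, for small
$\eta$ and $r_1$ large in terms of $\eta$. By \eqref{one}, the probability that
some tip is within distance $\eta^{1/3}b$ of a corner of $B(b)$ is at most
$C\eta^{\alpha/3}$. If no tip is, then two close tips lie within $C\eta b$ of one
of $C/\eta$ fixed sites of $\partial B(b)$. Their two crossings traverse the
half-annulus in $R$ around that site with radii $C\eta b$ and $\eta^{1/3}b/2$,
which therefore has three alternating arms. The total probability of this is at
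most $C\eta^{-1}(\eta^{2/3})^2=C\eta^{1/3}$.

Let $E_R$ be the event that $R$ has more than $k$ crossings or two tips within
angle $\eta$. By the above and \eqref{lower},
\[
P(E_R)/Z(R)\le M^{-\alpha}+CM^\beta(\eta^{\alpha/3}+\eta^{1/3}).
\]
Choose $M$ and then $\eta$ to make this at most $1/(8C_0^2)$. On $\Arm(l,n)$ every
ring has at least $k$ crossings, so every bad block has a ring $R$ for which $E_R$
occurs. There are $2^{|S|}$ ways to pick a ring in each block of $S$, and by
Lemma~\ref{dom} each contributes at most $8^{-|S|}$.
\end{proof}

Fix these $M$ and $\eta$. The \textbf{far boundary} of a ring is the boundary
component away from the gap. To \textbf{explore} the ring, reveal the sites of its
far boundary, and follow every interface of the ring that has an endpoint there,
revealing the vertices of the triangles it visits. This finds all the crossings,
so it decides whether the ring is good. A given outcome occurs exactly when the
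coloring agrees with it on the revealed sites. Hence, given the outcome, the
unrevealed sites are still independent and fair under $P$.

Suppose that a block is good and has $k$ crossings. Each of them consists of a
crossing of the inner ring, an arc from tip to tip, and a crossing of the outer
ring. We call the middle arc a \textbf{link}, and let $W$ be the sum of the winding
angles of the $k$ links.

\begin{lemma}\label{glue}
There is $\delta\in(0,1)$ such that the following holds for all large enough
$r_1$. Explore both rings of a block, and suppose that the outcome $\xi$ shows them
to be good. Then there is a number $w=w(\xi)$ such that
\[
P(\text{the block has $k$ crossings and }W=w+2\pi s\mid\xi)\ge\delta
\qquad\text{for }s=0,2 .
\]
\end{lemma}

\begin{proof}
Lift block $j$ to its universal cover, with coordinates
$(t,\varphi)=(\|z\|_\infty/(Mr_j),\arg z)$. The gap becomes $\{1\le t\le2\}$. List
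the lifted tips in increasing order as $x_i=(1,\varphi_i)$ and $y_i=(2,\psi_i)$,
$i\in\mathbb{Z}$. Increasing $i$ by $k$ adds $2\pi$ to the angle.

The explored interfaces cut the inner ring into regions, one of which borders the
segment $x_ix_{i+1}$. Let $F_i$ be the set of revealed sites in that region. The
rest of the boundary of the region consists of explored interfaces and of pieces
of the far boundary. These pieces contain no change of color, since every such
change starts an explored interface. So $F_i$, called a \emph{face}, is connected
and monochromatic, and the colors of the faces alternate. Define $F_i'$ in the same
way for the segment $y_iy_{i+1}$ of the outer ring. Shift the labels so that $F_i$
and $F_i'$ have the same color and $|\psi_1-\varphi_1|\le2\pi$.

Fix $s\in\{0,2\}$. For each $i$ draw a curve made of three parts:
\begin{itemize}
\item the half-circle around $x_i$ in $\{t\le1\}$ from $(1,\varphi_i-\eta/4)$ to
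$(1,\varphi_i+\eta/4)$;
\item the segment from there to $(2,\psi_{i+s}+\eta/4)$;
\item the half-circle around $y_{i+s}$ in $\{t\ge2\}$ from there to
$(2,\psi_{i+s}-\eta/4)$.
\end{itemize}
Since $|\psi_{i+s}-\varphi_i|\le6\pi$, these curves have bounded length and are at
distance at least $c\eta$ from each other. Prolong them slightly into the gap at
both ends, and thicken them to tubes $T_i$ whose width is a small constant multiple
of $\eta$. These project to $k$ disjoint tubes in the plane.

Form an auxiliary coloring by giving fresh independent colors to the revealed
sites. By RSW and independence, with probability at least some $\delta>0$, every
$T_i$ is crossed lengthwise in the auxiliary coloring by a path of the color of
$F_i$. Assume that this happens.

The path in $T_i$ goes around $x_i$ inside the inner ring, so it meets the crossing
that ends at $x_i$. An edge that meets an explored interface has both endpoints
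revealed. Thus the path visits a revealed site of the inner ring, and likewise of
the outer ring. Take a subpath from a revealed site $v$ of the inner ring to a
revealed site $v'$ of the outer ring, with no revealed site in between. Followed
from the gap toward $v$, it enters the ring between $x_i$ and $x_{i+1}$ and meets no
explored interface. Hence $v\in F_i$, and similarly $v'\in F'_{i+s}$. The other
sites of the subpath have their true colors.

So $F_i$ is joined to $F'_{i+s}$ by a monochromatic path in the true coloring, for
every $i$. The interface through $x_i$ is trapped between the connections with
indices $i-1$ and $i$, and must leave the block along the crossing through
$y_{i+s}$. The block therefore has $k$ crossings, and
\[
W=\sum_{i=1}^k(\psi_{i+s}-\varphi_i)=\sum_{i=1}^k(\psi_i-\varphi_i)+2\pi s.\qedhere
\]
\end{proof}

Fix $r_1$ large enough for Lemmas~\ref{good} and~\ref{glue}. Then
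$N\asymp\log n$ as $n\to\infty$.

\section{Proof of theorem}

In this section $E$, $\Var$ and $\|\cdot\|_p$ refer to $P_n$. Split each crossing
$\gamma$ of $A(l,n)$ into pieces $\gamma_0,\dots,\gamma_N$ at its first visits to
$\partial B(r_1),\dots,\partial B(r_N)$. Define
\[
Y_j:=\text{the average of $\theta(\gamma_j)$ over all crossings $\gamma$ of }A(l,n),
\qquad \Theta:=\sum_{j=0}^NY_j .
\]
The reflection $(x,y)\mapsto(y,x)$ preserves $P_n$ and reverses winding angles, so
$EY_j=0$. An arm is disjoint from every crossing $\gamma$, so its lift to the
universal cover lies between two consecutive lifts of $\gamma$. Its winding angle
thus differs from $\theta(\gamma)$ by at most $2\pi$, and
\begin{equation}\label{compare}
|\theta_n-\Theta|\le2\pi .
\end{equation}

Fix a set $I=\{j_1<\dots<j_m\}$ of block indices. Removing the interiors of the
gaps of these blocks from $A(l,n)$ leaves disjoint annuli $V_0,\dots,V_m$, listed
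from the inside out. Explore the two rings of each block in $I$; we call these the
end rings of the $V_i$. The \textbf{bead} $\beta_i$ is the coloring of $V_i$ with
the unrevealed sites of its end rings erased.

The bead determines all the crossings of $V_i$. Indeed, each portion of such a
crossing in an end ring has an endpoint on the far boundary of that ring, and so
has been explored. Call a value of $\beta_i$ \textbf{admissible} if the end rings
of $V_i$ are good and $V_i$ has $k$ crossings. On $\Arm(l,n)$, the blocks in $I$
are all good exactly when all the beads are admissible.

\begin{lemma}\label{beads}
There are functions $K_i$ with values in $[\delta,1]$ such that, for all admissible
$b_0,\dots,b_m$,
\begin{equation}\label{product}
P_n(\beta_0=b_0,\dots,\beta_m=b_m)
=\frac1{Z(l,n)}\prod_{i=0}^mP(\beta_i=b_i)\prod_{i=1}^mK_i(b_{i-1},b_i).
\end{equation}
Given these beads, the unrevealed parts of the blocks in $I$ are independent under
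$P_n$, each being a fair coloring conditioned to give its block $k$ crossings.
Every crossing of $A(l,n)$ consists of a crossing of $V_0$, a link of block $j_1$,
a crossing of $V_1$, and so on.
\end{lemma}

\begin{proof}
Under $P$ the beads are independent, and given the beads, the remaining sites are
independent and fair. In the sequence $V_0$, block $j_1$, $V_1,\dots,V_m$,
consecutive annuli overlap in a ring with exactly $k$ crossings. By repeated use of
Lemma~\ref{cut}, $\Arm(l,n)$ holds if and only if each block in $I$ has $k$
crossings, and the crossings of $A(l,n)$ are then as described. These $m$ events
involve disjoint sets of unrevealed sites. The conditional probability of the $i$th
depends only on $b_{i-1}$ and $b_i$; call it $K_i(b_{i-1},b_i)$. It is at least
$\delta$ by Lemma~\ref{glue}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{mix}
Let $1\le u<v\le N$. Let $F$ be a complex function of $(Y_0,\dots,Y_{u-1})$ and $G$
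a complex function of $(Y_v,\dots,Y_N)$. Then
\[
|E[FG]-EF\,EG|\le2\,(1-\delta^2/2)^{(v-u)/2}\,\|F\|_4\|G\|_4 .
\]
\end{lemma}

\begin{proof}
Take two independent samples from $P_n$, and mark the second with primes. Then
\[
E[FG]-EF\,EG=\tfrac12EX,\qquad\text{where }X:=(F-F')(G-G').
\]
Let $J$ be the set of $j\in\{u,\dots,v-1\}$ such that block $j$ is good in both
samples, and put $\lambda:=1-\delta^2$. We claim that for every $I$,
\begin{equation}\label{claim}
\big|E[X\one_{J=I}]\big|\le\lambda^{|I|}\,E\big[|X|\one_{J=I}\big].
\end{equation}

This is trivial if $I$ is empty. Let $|I|=m\ge1$, and cut both samples into beads
using $I$. Each block outside $I$ lies within a single bead and has no erased
sites. So the event $J=I$ corresponds to a set $\mathcal{S}$ of pairs $(b,b')$ of
admissible sequences, and $\mathcal{S}$ is invariant under exchanging $b_i$ with
$b_i'$ for any $i$. On this event, by Lemma~\ref{beads}, the crossings of $A(l,n)$
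first reach $\partial B(r_u)$ while running along the crossings of $V_0$. They first
reach $\partial B(r_v)$ while running along the crossings of $V_m$. Hence $F$ is a
function of the first bead and $G$ is a function of the last.

Fix $(b,b')\in\mathcal{S}$. For $\varepsilon\in\{\pm1\}^{\{0,\dots,m\}}$, exchange
$b_i$ with $b_i'$ whenever $\varepsilon_i=-1$. Let $p_\varepsilon$ be the probability
of the resulting pair, and $X_\varepsilon$ the value of $X$ on it. By \eqref{product},
\[
p_\varepsilon=h\prod_{i=1}^m\kappa_i(\varepsilon_{i-1}\varepsilon_i),
\qquad
X_\varepsilon=\varepsilon_0\varepsilon_m\,X(b,b')
=X(b,b')\prod_{i=1}^m\varepsilon_{i-1}\varepsilon_i ,
\]
where $h$ does not depend on $\varepsilon$ and
\[
\kappa_i(1):=K_i(b_{i-1},b_i)K_i(b'_{i-1},b'_i),\qquad
\kappa_i(-1):=K_i(b_{i-1},b'_i)K_i(b'_{i-1},b_i).
\]
Both numbers lie in $[\delta^2,1]$. Summing over $\varepsilon_0$ and the $m$ free
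signs $\varepsilon_{i-1}\varepsilon_i$, we get
\[
\frac{\big|\sum_\varepsilon\varepsilon_0\varepsilon_m\,p_\varepsilon\big|}
{\sum_\varepsilon p_\varepsilon}
=\prod_{i=1}^m\frac{|\kappa_i(1)-\kappa_i(-1)|}{\kappa_i(1)+\kappa_i(-1)}
\le\lambda^m .
\]
Thus $|\sum_\varepsilon X_\varepsilon p_\varepsilon|\le
\lambda^m\sum_\varepsilon|X_\varepsilon|p_\varepsilon$. Each $\varepsilon$ permutes
$\mathcal{S}$, so summing over $(b,b')\in\mathcal{S}$ and dividing by $2^{m+1}$ proves
\eqref{claim}.

If $S\subset\{u,\dots,v-1\}$ is disjoint from $J$, each block of $S$ is bad in one of
the two samples. By Lemma~\ref{good} this has probability at most
$2^{|S|}4^{-|S|}=2^{-|S|}$. Expanding the product below therefore gives
\[
E\lambda^{|J|}=E\prod_{j=u}^{v-1}\big(\lambda+\delta^2\one_{j\notin J}\big)
\le(1-\delta^2/2)^{v-u}.
\]
By \eqref{claim} and the Cauchy--Schwarz inequality,
$|EX|\le E[|X|\lambda^{|J|}]\le\|X\|_2(E\lambda^{|J|})^{1/2}$. Finally,
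$\|X\|_2\le4\|F\|_4\|G\|_4$.
\end{proof}

\begin{lemma}\label{moment}
We have $\|Y_j\|_4\le C$ for all $n$ and $0\le j\le N$.
\end{lemma}

\begin{proof}
In this proof write $r_0:=l$ and $r_{N+1}:=n$. A \emph{turn} is a subarc of a crossing
of $A(l,n)$ with winding angle $\pm2\pi$. It has \emph{level} $i$ if the maximum of
$\|z\|_\infty$ on it lies in $(r_i,r_{i+1}]$. The number of non-overlapping turns of
level $0$ is at most a constant $H_0$.

A turn of level $i\ge1$ visits a point with $\|z\|_\infty>r_i$ and also the ray
opposite to that point. So it contains an arc of diameter at least $r_i/2$ in
$A(r_i/2,r_{i+1})$. Let $H_i$ be the largest number of non-overlapping interface arcs
of diameter at least $r_i/2$ in this annulus, with diameters taken in
$\|\cdot\|_\infty$. Each such arc crosses one of at most $C$ fixed translates of
$A(\rho,2\rho)$, where $\rho=\lfloor r_i/12\rfloor$. An annulus with $h$ crossings has
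at least $h/2$ disjoint black arms. Hence \eqref{one} and the BK inequality give
$P(H_i\ge h)\le Ce^{-ch}$. By Lemma~\ref{dom} and \eqref{lower}, the same bound holds
under $P_n$ with another $C$. In particular $\|H_i\|_8\le C$.

The piece $\gamma_j$ contains at least $|\theta(\gamma_j)|/(2\pi)-1$ non-overlapping
turns, all of level at most $j$. If one has level $i$, then $\gamma$ returns to
$B(r_{i+1})$ after reaching $\partial B(r_j)$. By Lemma~\ref{cut}, all blocks with index
strictly between $i$ and $j$ are then bad. Calling this event $D_{ij}$, we obtain
\[
|Y_j|\le2\pi\Big(1+\sum_{i=0}^jH_i\one_{D_{ij}}\Big).
\]
By Lemma~\ref{good},
$\|H_i\one_{D_{ij}}\|_4\le\|H_i\|_8\,P_n(D_{ij})^{1/8}\le C\,4^{-(j-i)/8}$, which is
summable over $i\le j$.
\end{proof}

Since the $Y_j$ are centered, Lemmas~\ref{mix} and~\ref{moment} give
\begin{equation}\label{upper}
|E[Y_iY_j]|\le Ce^{-c|i-j|},\qquad\text{and so}\qquad
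E\Big(\sum_{j\in S}Y_j\Big)^2\le C|S|\quad\text{for all }S\subset\{0,\dots,N\}.
\end{equation}

\begin{lemma}\label{variance}
We have $\Var\Theta\ge c\,(N-1)$.
\end{lemma}

\begin{proof}
Let $J$ now be the set of all good blocks in a single sample. For each $I$, the event
$J=I$ is determined by the beads defined using $I$. Condition on $J=I$ and on these
beads. If $I$ is not empty, Lemma~\ref{beads} shows that $k\Theta$ is a constant plus
the sum of $|I|$ independent variables, namely the values of $W$ in the blocks of $I$.
By Lemma~\ref{glue}, each of them takes two values $4\pi$ apart with probability at
least $\delta$ each, so its variance is at least $(4\pi\delta)^2$. The variance of
$\Theta$ is at least its mean conditional variance. By Lemma~\ref{good},
\[
\Var\Theta\ge(4\pi\delta/k)^2\,E|J|\ge\tfrac34\,(4\pi\delta/k)^2\,(N-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
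Let $\sigma^2:=\Var\Theta$. By \eqref{upper} and Lemma~\ref{variance},
$\sigma^2\asymp N\asymp\log n$ for large $n$. By \eqref{compare},
$|a_n-\sigma|\le2\pi$. This proves the variance estimate, and reduces the CLT to
$\Theta/\sigma\to_dN(0,1)$.

Put $p:=\lfloor N^{1/4}\rfloor$ and $q:=\lfloor N^{1/8}\rfloor$. Cut $\{0,\dots,N\}$ into
consecutive intervals of lengths $p,q,p,q,\dots$, the last possibly incomplete. Let
$U_1,\dots,U_h$ be the sums of the $Y_j$ over the first, third, fifth, \dots\ intervals,
so that $h\le CN/p$. By \eqref{upper},
\[
E\Big(\Theta-\sum_{i=1}^hU_i\Big)^2\le Chq=o(N),\qquad
\sum_{i=1}^hEU_i^2=E\Big(\sum_{i=1}^hU_i\Big)^2+O(N^2e^{-cq})=(1+o(1))\sigma^2 .
\]
For real $t$, applying Lemma~\ref{mix} $h-1$ times gives
\[
\Big|E\prod_{i=1}^he^{\mathrm{i}tU_i/\sigma}-\prod_{i=1}^hEe^{\mathrm{i}tU_i/\sigma}\Big|
\le2h\,e^{-cq}\longrightarrow0 .
\]
We may therefore replace the $U_i$ by independent variables with the same laws. They are
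centered, and $\|U_i\|_4\le Cp$ by Lemma~\ref{moment}, so
\[
\sigma^{-4}\sum_{i=1}^hEU_i^4\le\frac{Chp^4}{N^2}\le\frac{Cp^3}{N}\longrightarrow0 .
\]
Lyapunov's central limit theorem completes the proof.
\end{proof}

\end{document}
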